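\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\beta}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\title[Face vectors of Buchsbaum* complexes]{Recognizing face vectors of Buchsbaum* complexes is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

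\begin{document}

\begin{abstract}
The face vectors of Buchsbaum* complexes and of doubly Cohen-Macaulay
complexes are shown to have no characterization that can be checked in
polynomial time, unless $\mathrm{P} = \mathrm{NP}$. Over every field,
recognizing them is NP-hard already for $(d-1)$-dimensional complexes
with $d+3$ vertices. With $d+4$ vertices it is NP-hard for doubly
Cohen-Macaulay complexes of type two, the case next to that of spheres.
The same holds for the Hilbert functions of the level algebras that
Nagel attached to Buchsbaum* complexes. The proof rests on a new
restriction on face numbers, which takes the form of a packing
condition.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this note is work by Nagel \cite{Na} and by
Larson and Stapledon \cite{LS} on the face numbers of Buchsbaum*
complexes. Our aim is to show that the classification problem behind
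their results has no solution resembling the $g$-theorem.

Let $\Delta$ be a $(d-1)$-dimensional simplicial complex, and let $K$ be
a field. One calls $\Delta$ \emph{doubly Cohen-Macaulay}, or 2-CM, if
$\Delta$ and the deletion of each of its vertices are Cohen-Macaulay over
$K$ of dimension $d-1$. The \emph{2-Buchsbaum} complexes are defined in
the same way. The Buchsbaum* complexes of Athanasiadis and Welker lie
between these two classes (\cite{AW}, Proposition 2.5 and Corollary 2.9),
and they include the orientable homology manifolds. We encode the face
numbers of $\Delta$ in its $h$-vector $(h_0,\ldots,h_d)$. Thus $\Delta$
has $d + h_1$ vertices. If $\Delta$ is 2-CM, then $h_d$ is its
Cohen-Macaulay type, and $h_d = 1$ means that $\Delta$ is a homology
sphere.

The $g$-theorem characterizes the $h$-vectors of simplicial polytopes
\cite{BL, St80} and of homology spheres in characteristic two
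\cite{Ad, PP, APP, KX} by a short list of numerical conditions. Much
effort has gone into finding such conditions for the larger classes.
Nagel showed that the $h''$-vector of a Buchsbaum* complex, which is its
$h$-vector corrected by Betti numbers, is the Hilbert function of a level
algebra, and he derived inequalities from this (\cite{Na}, Section 4).
Bj\"orner and Swartz (\cite{Sw}, Problem 4.2) and Athanasiadis and Welker
(\cite{AW}, Question 5.7) proposed analogues of the inequalities in the
$g$-theorem. In characteristic two these follow from work by Adiprasito,
Papadakis, and Petrotou \cite{APP}. Also in characteristic two, Larson and
Stapledon classified the vectors of differences $h''_{d-j} - h''_j$, and
they pointed out that a classification of the vectors $h''$ themselves
remains far off \cite{LS}. Our main result explains why.

\begin{theorem}
  \label{thm:intro-hard}
Fix a field $K$ and an integer $c \ge 3$. It is NP-hard to decide whether
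a given vector $(h_0,\ldots,h_d)$ with $h_1 = c$ is the $h$-vector of a
Buchsbaum* complex over $K$. If $c \ge 4$, then this is NP-hard even for
vectors with $h_d = 2$.

Both statements remain true if ``Buchsbaum*'' is replaced by ``2-CM'' or
by ``2-Buchsbaum'', if ``$h$-vector'' is replaced by ``$h''$-vector'',
and if the entries are written in unary.
\end{theorem}

Here $d$ is part of the input. The conditions in the $g$-theorem, like the
inequalities in \cite{Na} and \cite{LS}, can be tested in polynomial time.
Hence, unless $\mathrm{P} = \mathrm{NP}$, no further conditions of this
kind can complete them to a characterization. For 2-CM complexes the
theorem is sharp in each of its two parameters. The vectors with
$h_1 \le 2$ are described by an explicit formula (Lemma
\ref{lem:codim-two}), and in characteristic two those with $h_d = 1$ are
described by the $g$-theorem.

The hardness comes from the following restriction on face numbers.

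\begin{theorem}
  \label{thm:intro-links}
Let $\Delta$ be a $(d-1)$-dimensional 2-CM complex with $n = d+c$
vertices, where $c \ge 3$. Let $U$ be a set of $u \ge c-1$ vertices such
that every face of $\Delta$ omits at least $c-2$ elements of $U$, and let
$\cG$ be the set of faces $G \subseteq U$ with $|G| = u-c+2$. Then the link
of each $G \in \cG$ is given by a partition of the vertices outside $U$,
and
\[
\sum_j \Bigl| h_j(\Delta) - \sum_{G \in \cG} h_j(\lk G) \Bigr|
\le 3 u^{c-1} n .
\]
\end{theorem}

A small set $U$ exists whenever the $h$-vector starts out growing
linearly. The $h$-vector then reveals, up to a small error, the sizes of
the blocks of all these partitions. However, it does not reveal which
blocks belong to the same partition. Thus a complex with a given
$h$-vector has to solve a bin packing problem.

Computational complexity was proposed as a yardstick for sets of face
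vectors by Nevo \cite{Ne}, who considered polytopes and spheres. For the
related classification problem for balls we refer to \cite{Ko} and
\cite{GMN}.

In Section \ref{sec:colorings} we construct 2-CM complexes by coloring the
facets of a sphere. Section \ref{sec:links} compares the artinian
reduction of a complex with those of its links and establishes Theorem
\ref{thm:intro-links}. The two are combined in Section \ref{sec:packing}
to prove Theorem \ref{thm:intro-hard}. Finally, in Section \ref{sec:few}
we show that the problem for 2-CM complexes with $d+3$ vertices is in fact
NP-complete.

\section{Colorings of spheres}
\label{sec:colorings}

We consider simplicial complexes $\Delta$ on a finite set $V$, whose
elements need not all be vertices. The Stanley-Reisner ring of $\Delta$ is
$K[\Delta] = K[x_v : v \in V]/I_\Delta$. If $\Delta$ has dimension $d-1$,
then the Hilbert series of $K[\Delta]$ is $h(\Delta;t)/(1-t)^d$, where
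$h(\Delta;t) = \sum_j h_j(\Delta)t^j$. We put $h_j(\Delta) := 0$ unless
$0 \le j \le d$. The link and the star of a face $F$ are denoted by
$\lk F$ and $\st F$, and the deletion of $v \in V$ by $\Delta_{-v}$.
Furthermore, $\partial X$ is the complex of proper subsets of a set $X$.
For background we refer to \cite{BH} and \cite{St96}.

For integers $b \ge 0$ and $y$, set
\[
\ang{b} := 1 + t + \cdots + t^{b-1}
\qquad \text{and} \qquad
\mu_b(y) := \min \{ b, \max \{y,0\} \}.
\]
Note that the coefficient of $t^j$ in $\ang{b}/(1-t)$ is $\mu_b(j+1)$.

Assume that $\Delta$ is Cohen-Macaulay. Then the canonical module
$\omega_{K[\Delta]}$ has Hilbert series $t^d h(\Delta;t^{-1})/(1-t)^d$.
By a theorem of Baclawski (\cite{Ba}; see \cite{St96}, p.~94), $\Delta$ is
2-CM if and only if $\omega_{K[\Delta]}$ is generated in degree zero. We
combine this with the duality that underlies Gorenstein linkage.

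\begin{proposition}
  \label{prop:coloring}
Let $\Sigma$ be a simplicial sphere of dimension $d \ge 1$. Color its
facets with $r \ge 2$ colors, and assume that, for each $k$, the facets of
color $k$ generate a $d$-dimensional Cohen-Macaulay complex $C_k$. Let
$\Delta$ consist of the faces of $\Sigma$ that lie in facets of at least
two colors. Then $\Delta$ is 2-CM of dimension $d-1$, and
\[
\sum_j h_{d-j}(\Delta) t^j =
\frac{h(C_1;t) + \cdots + h(C_r;t) - h(\Sigma;t)}{1-t}.
\]
\end{proposition}

\begin{proof}
The ring $R := K[\Sigma]$ is Gorenstein with $\omega_R \cong R$. Let
$J_k \subset R$ be the ideal that is spanned by the monomials whose
support lies only in facets of color $k$. It is the annihilator of the
kernel of $R \to K[C_k]$. Hence
$J_k \cong \Hom_R(K[C_k],R) \cong \omega_{K[C_k]}$. It follows that $J_k$ is
a maximal Cohen-Macaulay $R$-module and that
$\Hom_R(J_k,R) \cong K[C_k]$. By the definition of $\Delta$, there is an
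exact sequence
\[
0 \to J_1 \oplus \cdots \oplus J_r \to R \to K[\Delta] \to 0.
\]
Thus, the depth of $K[\Delta]$ is at least $d$. Since $\Delta$ contains no
facet of $\Sigma$, we conclude that $K[\Delta]$ is Cohen-Macaulay of
dimension $d$. In particular, $\omega_{K[\Delta]} \cong \Ext^1_R(K[\Delta],R)$,
and dualizing gives the exact sequence
\[
0 \to R \to K[C_1] \oplus \cdots \oplus K[C_r] \to \omega_{K[\Delta]} \to 0.
\]
It shows that $\omega_{K[\Delta]}$ is generated in degree zero. Comparing
Hilbert series provides the formula.
\end{proof}

We will apply this to joins of boundaries of simplices. Fix disjoint sets
$X$ and $A_i = \{v_{i,0},\ldots,v_{i,q-1}\}$, where $i = 1,\ldots,k$, and put
\begin{equation}
  \label{eq:sphere}
\Sigma := \partial A_1 * \cdots * \partial A_k * \partial X.
\end{equation}
Its $h$-polynomial is $\ang{q}^k \ang{|X|}$. Let $P := \{0,\ldots,q-1\}^k$ be
ordered componentwise, and write $|p| := p_1 + \cdots + p_k$ for $p \in P$.
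The facets of $\Sigma$ are the sets $F(p,x)$, where $p \in P$ and $x \in X$,
that omit exactly the vertices $v_{1,p_1},\ldots,v_{k,p_k}$, and $x$. The
next result is a variant of the shellings by order ideals in \cite{BL} and
\cite{BFS}.

\begin{lemma}
  \label{lem:shelling}
Let $(S_p)_{p \in P}$ be subsets of $X$, not all empty, such that
$S_p \subseteq S_{p'}$ whenever $p' \le p$. Then the facets $F(p,x)$ with
$x \in S_p$ generate a shellable complex whose $h$-polynomial is
$\sum_{p \in P} t^{|p|} \ang{|S_p|}$.
\end{lemma}

\begin{proof}
Choose a total order on $X$ and a total order on $P$ that refines the
order by $|p|$. List the facets first by $p$ and then by $x$. For
$x \in S_p$, consider the subset
\[
W := \{ v_{i,l} : 1 \le i \le k,\ l < p_i \} \cup \{x' \in S_p : x' < x\}
\]
of $F(p,x)$. If $w = v_{i,l} \in W$, then $F(p,x) \setminus \{w\}$ lies in the
earlier facet $F(p',x)$, where $p'$ arises from $p$ by replacing $p_i$ with
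$l$. If $w = x' \in W \cap X$, then it lies in the earlier facet $F(p,x')$.

On the other hand, every earlier facet $F(p',x')$ omits an element of $W$.
Indeed, if $p' = p$, it omits $x'$. Otherwise $p'_i < p_i$ for some $i$, and
it omits $v_{i,p'_i}$. Hence we have a shelling in which $W$ is the minimal
new face of $F(p,x)$. Counting these faces by size gives the
$h$-polynomial.
\end{proof}

\section{Artinian reductions and links}
\label{sec:links}

In this section we prove Theorem \ref{thm:intro-links}. Extending the field
affects neither Betti numbers nor the properties we consider, so we may
assume that $K$ is infinite.

Let $\Delta$ be a $(d-1)$-dimensional Buchsbaum complex, and let
$\bl = \ell_1,\ldots,\ell_d$ be a linear system of parameters of
$K[\Delta]$. Write $\be_j := \dim_K \widetilde{H}_j(\Delta;K)$ and
$h'_j := \dim_K [K[\Delta]/\bl]_j$. We will use three known facts.
\begin{itemize}
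  \item By Schenzel \cite{Sch}, one has $h'_d = \be_{d-1}$ and
\begin{equation}
  \label{eq:schenzel}
h'_j = h_j + \binom{d}{j} \sum_{i=0}^{j-1} (-1)^{j-i-1} \be_{i-1}
\quad \text{if } \; 0 \le j \le d.
\end{equation}

  \item By Novik and Swartz (\cite{NS}, Theorem 2.2), one has
\begin{equation}
  \label{eq:socle}
\dim_K [\Soc K[\Delta]/\bl]_j \ge \binom{d}{j} \be_{j-1}
\quad \text{if } \; 1 \le j \le d-1.
\end{equation}

  \item By Miyazaki (\cite{Mi}, Lemma 4.2), the link of each non-empty
  face of a 2-Buchsbaum complex is 2-CM.
\end{itemize}
The $h''$-vector of $\Delta$ is defined by
$h''_j := h'_j - \binom{d}{j}\be_{j-1}$ if $j < d$ and by $h''_d := \be_{d-1}$.
It agrees with the $h$-vector if $\Delta$ is Cohen-Macaulay.

We begin with the links that occur in Theorem \ref{thm:intro-links}. In
essence, the following is the familiar description of matroids of corank
two.

\begin{lemma}
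  \label{lem:codim-two}
Let $\Lambda$ be a complex on a set $X$ with $N \ge 3$ elements. Then
$\Lambda$ is 2-CM of dimension $N-3$ if and only if there is a partition of
$X$ into $r \ge 2$ blocks such that $\Lambda$ consists of the sets whose
complement meets at least two blocks. In this case, if $b_1,\ldots,b_r$ are
the sizes of the blocks, then
\[
h_j(\Lambda) = \sum_{k=1}^r \mu_{b_k}(N-1-j) - \mu_N(N-1-j)
\quad \text{for all } \; j \in \Z.
\]
\end{lemma}

\begin{proof}
Given a partition, color the facet $X \setminus \{x\}$ of $\partial X$ by the
block containing $x$. The facets belonging to a block of size $b$ generate a
shellable complex with $h$-polynomial $\ang{b}$. Hence Proposition
\ref{prop:coloring} shows that $\Lambda$ is 2-CM and has the stated
$h$-vector.

Conversely, assume that $\Lambda$ is 2-CM of dimension $N-3$. Write
$x \sim y$ if $x = y$ or $X \setminus \{x,y\} \notin \Lambda$. Since $\Lambda$
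is pure, it suffices to show that this relation is transitive. Suppose that
$y \sim x \sim z$ and $y \not\sim z$. Then $X \setminus \{y,z\}$ is a facet
containing $x$. Since $\Lambda_{-x}$ is pure of dimension $N-3$, the face
$X \setminus \{x,y,z\}$ lies in a facet that avoids $x$. This facet is
$X \setminus \{x,y\}$ or $X \setminus \{x,z\}$, a contradiction.
\end{proof}

Next, we show that a single small entry of the $h'$-vector produces the set
$U$.

\begin{lemma}
  \label{lem:small-set}
Let $\Delta$ be a $(d-1)$-dimensional Buchsbaum complex with $d+c$ vertices,
where $c \ge 3$. Assume that $h'_{2a} \le a(2a+1)$ for some integer $a$ with
$2 \le 2a \le d$. Then there is a set $U$ of at most $2(2a)^{c-2}$ vertices
such that every face of $\Delta$ omits at least $c-2$ elements of $U$.
\end{lemma}

\begin{proof}
Let $T$ be a set of at most $c-3$ vertices. We claim that there is a non-face
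$E_T$ of $\Delta$ that has at most $2a$ elements and is disjoint from $T$.
Otherwise, $[I_\Delta]_{2a}$ lies in the ideal $(x_v : v \in T)$. Modulo this
ideal and $\bl$ we are left with a polynomial ring in at least three
variables. Hence $h'_{2a} \ge \binom{2a+2}{2} > a(2a+1)$, a contradiction.

Set $\cT_0 := \{\emptyset\}$ and, for $i = 0,\ldots,c-3$,
\[
\cT_{i+1} := \{ T \cup \{v\} : T \in \cT_i,\ v \in E_T \}.
\]
Let $U$ be the union of the sets $E_T$ with
$T \in \cT_0 \cup \cdots \cup \cT_{c-3}$. Since $|\cT_i| \le (2a)^i$, we get
$|U| \le 2 (2a)^{c-2}$. If a face $F$ is disjoint from some $T \in \cT_i$
with $i \le c-3$, then it is disjoint from a member of $\cT_{i+1}$ because
$E_T \not\subseteq F$. Thus, $F$ is disjoint from a member of $\cT_{c-2}$, and
this is a subset of $U$ with $c-2$ elements.
\end{proof}

Theorem \ref{thm:intro-links} is the Cohen-Macaulay case of the following
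statement.

\begin{theorem}
  \label{thm:links}
Let $\Delta$ be a $(d-1)$-dimensional 2-Buchsbaum complex with $n = d+c$
vertices, where $c \ge 3$, such that $\be_j = 0$ for all $j \le d-3$. Let $U$
be a set of $u \ge c-1$ vertices such that every face omits at least $c-2$
elements of $U$. Let $X$ be the set of the other vertices, and let $\cG$ be the
set of faces $G \subseteq U$ with $|G| = u-c+2$. Then, for each $G \in \cG$, the
link $\lk G$ is a 2-CM complex on $X$ of dimension $|X|-3$. Moreover,
\[
\sum_j \Bigl| h'_j(\Delta) - \sum_{G \in \cG} h_j(\lk G) \Bigr|
\le 3 u^{c-1} n + \be_{d-2}.
\]
\end{theorem}

\begin{proof}
Each $G \in \cG$ is non-empty and is maximal among the faces contained in $U$.
Hence $\lk G$ is a 2-CM complex on $X$. Its facets have $d - |G| = |X|-2$
elements. Note also that $|\cG| \le u^{c-2}$.

Choose $\bl$ such that all maximal minors of its coefficient matrix are
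non-zero. Set $A := K[\Delta]/\bl$ and $A_G := K[\st G]/\bl$. Since $\st G$ is
Cohen-Macaulay of dimension $d-1$, the Hilbert series of $A_G$ is
$h(\lk G;t)$. Consider the natural homomorphism of graded algebras
\[
\varphi \colon A \longrightarrow \bigoplus_{G \in \cG} A_G .
\]
The sum we want to estimate is at most
$\dim_K \ker \varphi + \dim_K \coker \varphi$.

We first bound the cokernel. Put $x_G := \prod_{v \in G} x_v$. If $G' \in \cG$ is
different from $G$, then $G \cup G'$ is not a face, so $x_G$ vanishes in
$A_{G'}$. As $A \to A_G$ is surjective, the image of $\varphi$ contains
$\bigoplus_G x_G A_G$. The set $G \cup X$ has $d+2$ elements. Thus, by the choice
of $\bl$, for each $v \in G$ the algebra $A_G/x_v A_G$ is generated by one linear
form. It vanishes in degrees above $d$, so its dimension is at most $n$. It
follows that
\[
\dim_K A_G/x_G A_G \le \sum_{v \in G} \dim_K A_G/x_v A_G \le u n,
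\]
and therefore $\dim_K \coker \varphi \le u^{c-1} n$.

By Equation \eqref{eq:schenzel}, the dimension of $A$ is $\be_{d-2}$ plus the
number of facets of $\Delta$. The dimension of $A_G$ is the number of facets
containing $G$. A facet that contains no member of $\cG$ omits $c$ vertices, at
least $c-1$ of which lie in $U$. There are at most $u^{c-1} n$ such facets. We
conclude that
\[
\dim_K \ker \varphi = \dim_K A - \sum_{G \in \cG} \dim_K A_G + \dim_K \coker \varphi
\le \be_{d-2} + 2u^{c-1} n .
\]
Adding the two estimates completes the argument.
\end{proof}

\section{Face vectors and packing}
\label{sec:packing}

We now turn to Theorem \ref{thm:intro-hard}. An instance of the problem
\textsc{3-Partition} consists of positive integers $B$ and $s_1,\ldots,s_{3m}$
such that $B/4 < s_l < B/2$ and $\sum_l s_l = mB$. It is \emph{solvable} if the
$s_l$ can be divided into $m$ triples, each with sum $B$. Deciding this is
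NP-complete even if the numbers are written in unary (\cite{GJ}, Theorem 4.4).

We may assume that $m \ge 3$. Replacing $s_l$ by $12 s_l + 4$ and $B$ by
$12B+12$ gives an equivalent instance. Thus, we may also assume that
\begin{equation}
  \label{eq:congruence}
12 \mid B \qquad \text{and} \qquad s_l \equiv 1 \pmod 3 \quad \text{for all } l.
\end{equation}
To such an instance and a fixed integer $c \ge 3$ we associate a vector $h^*$.

\begin{notation}
  \label{not:vector}
(i) Put $q := m$ if $c = 3$, and $q := 2m-1$ if $c \ge 4$. Let
$P := \{0,\ldots,q-1\}^{c-2}$, and set
\begin{gather*}
a := q^{c-2}, \qquad e := (c-2)(q-1), \qquad u := 2 (2a)^{c-2}, \\
L := 5000 B^3 u^{2c-2}, \qquad N := BL, \qquad d := e+N-2 .
\end{gather*}
Note that $(c-2) q \le a$, $4a \le u$, $c \le u$, and $N \le d$.

(ii) If $c \ge 4$, we call the $m$ points $(i,q-1-i,m-1,\ldots,m-1) \in P$ with
$0 \le i < m$ \emph{special}. They satisfy $|p| = e/2$. A point $p \in P$ is
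\emph{low} if $|p| < e/2$, and it is \emph{high} if it is neither low nor special.

(iii) We define a list of pairs $(b_l,\sigma_l)$. If $c = 3$, it consists of the
pairs $(Ls_l,0)$, where $1 \le l \le 3m$. If $c \ge 4$, it consists of
\begin{itemize}
  \item the pairs $(Ls_l,e/2)$, where $1 \le l \le 3m$;
  \item two copies of $(N/2,|p|)$ for each low point $p$;
  \item two copies of $(N/4,|p|)$ and one copy of $(N/2,e-|p|)$ for each high
  point $p$.
\end{itemize}
In both cases the list has at most $3a$ entries, each $b_l$ is a multiple of $L$
with $0 < b_l \le N/2$, we have $0 \le \sigma_l \le e$, and $\sum_l b_l = aN$.

(iv) Define $h^* = (h^*_0,\ldots,h^*_d)$ by
\begin{equation}
  \label{eq:target}
\sum_{j} h^*_{d-j} t^j :=
\frac{\sum_l t^{\sigma_l} \ang{b_l} - \ang{q}^{c-2} \ang{N}}{1-t}.
\end{equation}
This makes sense because the numerator has degree $d+1$ and vanishes at $t = 1$.
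Put $h^*_j := 0$ for all other $j \in \Z$.
\end{notation}

Write $\ang{q}^{c-2} = \sum_{k=0}^e z_k t^k$, so $z_k = z_{e-k}$ and
$\sum_k z_k = a$. Comparing coefficients in \eqref{eq:target} gives, for all
$j \in \Z$,
\begin{equation}
  \label{eq:coefficients}
h^*_j = \sum_l \mu_{b_l}(d+1-j-\sigma_l) - \sum_k z_k \, \mu_N(d+1-j-k).
\end{equation}

\begin{lemma}
  \label{lem:entries}
The vector $h^*$ satisfies $|h^*_j| \le aN$ for all $j$, and
\[
h^*_0 = 1, \qquad h^*_1 = c, \qquad h^*_2 = \binom{c+1}{2}, \qquad
h^*_{2a} \le a(2a+1).
\]
If $c \ge 4$, then $h^*_d = 2$.
\end{lemma}

\begin{proof}
Both sums in \eqref{eq:coefficients} lie between $0$ and $aN$, which gives the
first claim. If $0 \le j < N/2$, then the first sum equals $aN$. Using the
symmetry of the $z_k$, we get
\[
h^*_j = \sum_k z_k \max\{j+1-k,0\}.
\]
This is the coefficient of $t^j$ in $\ang{q}^{c-2}/(1-t)^2$. It is at most
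$a(j+1)$, and it equals $\binom{j+c-1}{j}$ if $j \le 2$ because $q \ge 3$.
Finally, $h^*_d + 1$ is the number of pairs with $\sigma_l = 0$. If $c \ge 4$,
there are three such pairs, two for $p = 0$ and one for $p = (q-1,\ldots,q-1)$.
\end{proof}

The following result contains the reduction.

\begin{theorem}
  \label{thm:reduction}
The following conditions are equivalent:
\begin{itemize}
  \item[(a)] The instance of \textsc{3-Partition} is solvable.
  \item[(b)] The vector $h^*$ is the $h$-vector of a complex that is 2-CM over
  every field.
  \item[(c)] The vector $h^*$ is the $h$-vector or the $h''$-vector of a complex
  that is 2-Buchsbaum over some field.
\end{itemize}
\end{theorem}

\begin{proof}
It is clear that (b) implies (c).

\smallskip
\emph{We show that (a) implies (b).} Let $\Sigma$ be the sphere
\eqref{eq:sphere} with $k = c-2$ and $|X| = N$. It has dimension $d$. By
Proposition \ref{prop:coloring} and Equation \eqref{eq:target}, it is enough to
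color its facets such that the color classes generate shellable complexes whose
$h$-polynomials add up to $\sum_l t^{\sigma_l} \ang{b_l}$.

Let $c = 3$. Assign one triple $(s,s',s'')$ of a solution to each of the $m$
points $p \in P$, and choose a partition of $X$ into blocks of sizes
$Ls,Ls',Ls''$. Color $F(p,x)$ by $p$ and the block that contains $x$. After
renumbering $A_1$ such that $p$ becomes $0$, Lemma \ref{lem:shelling} shows that
the class belonging to a block of size $b$ is shellable with $h$-polynomial
$\ang{b}$, as desired.

Let $c \ge 4$. Divide $X$ into four sets $Q_1,\ldots,Q_4$ of size $N/4$, and assign
one triple of a solution to each special point. For $p \in P$, we define
$S^1_p, S^2_p \subseteq X$ as follows. If $p$ is low, put $S^1_p := Q_1 \cup Q_2$
and $S^2_p := Q_3 \cup Q_4$. If $p$ is high, put $S^1_p := Q_1$ and
$S^2_p := Q_3$. If $p$ is special with triple $(s,s',s'')$, choose
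\[
Q_1 \subseteq S^1_p \subseteq Q_1 \cup Q_2 \qquad \text{and} \qquad
Q_3 \subseteq S^2_p \subseteq Q_3 \cup Q_4
\]
such that $|S^1_p| = Ls$ and $|S^2_p| = Ls'$. This is possible because
$B/4 < s,s' < B/2$. In all cases put $S^3_p := X \setminus (S^1_p \cup S^2_p)$. This
set has size $0$, $N/2$, and $Ls''$, respectively. Give $F(p,x)$ the color $i$ if
$x \in S^i_p$.

If $p' < p$, then $p'$ is low or $p$ is high. Hence
$S^1_p \subseteq S^1_{p'}$, $S^2_p \subseteq S^2_{p'}$, and
$S^3_p \supseteq S^3_{p'}$. Thus, Lemma \ref{lem:shelling} applies to the first two
colors. It applies to the third color after reversing the numbering of each $A_i$,
which replaces $|p|$ by $e - |p|$. The three $h$-polynomials add up to
\[
\sum_{p \in P} \Bigl( t^{|p|} \ang{|S^1_p|} + t^{|p|} \ang{|S^2_p|} +
t^{e-|p|} \ang{|S^3_p|} \Bigr).
\]
Since $|p| = e - |p| = e/2$ for each special point, this is
$\sum_l t^{\sigma_l} \ang{b_l}$.

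\smallskip
\emph{We show that (c) implies (a).} Let $\Delta$ be a complex as in (c), and let
$n$ be the number of its vertices. We proceed in four steps.

\smallskip
\emph{Step 1.} We claim that
\begin{equation}
  \label{eq:betti}
n = d+c, \qquad \be_j = 0 \; \text{ if } \; j \le d-3, \qquad
d \, \be_{d-2} \le c a N .
\end{equation}
Note that $\binom{d}{j} \ge \binom{d}{2} > caN$ if $2 \le j \le d-2$.

First assume that $h(\Delta) = h^*$. Then $n = d+c$, and \eqref{eq:socle} gives
$d \be_0 \le c$, so $\be_0 = 0$. Let $2 \le j \le d-1$. If $\be_i = 0$ for all
$i \le j-2$, then \eqref{eq:schenzel} and \eqref{eq:socle} provide
$\binom{d}{j} \be_{j-1} \le h'_j = h^*_j \le aN$. Thus, \eqref{eq:betti} follows by
induction on $j$.

Now assume that $h''(\Delta) = h^*$. Let $\Delta_i$ be the connected components of
$\Delta$, and let $d + c_i$ be their numbers of vertices. Since $\Delta$ is
2-Buchsbaum, no component is a simplex, so $c_i \ge 1$. We have
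$\sum_i c_i = h''_1 = c$. The rings $K[\Delta]$ and $\bigoplus_i K[\Delta_i]$ agree
in positive degrees, hence their quotients modulo $\bl$ agree in degree two. This
gives
\[
\binom{c+1}{2} = h''_2 \le h'_2 \le \sum_i \binom{c_i+1}{2},
\]
which is possible only if $\Delta$ is connected. Therefore $\be_0 = 0$ and
$n = d+c$. The algebra $K[\Delta]/\bl$ is generated by $c$ linear forms, and these
annihilate its socle. Thus \eqref{eq:socle} implies, for $2 \le j \le d-1$,
\[
\binom{d}{j} \be_{j-1} \le h'_j \le c \, h''_{j-1} \le caN ,
\]
and \eqref{eq:betti} follows again.

In both cases we obtain that $h'_j = h^*_j$ if $j \le d-2$ and that
$\sum_j |h'_j - h^*_j| \le d \be_{d-2} \le caN$.

\smallskip
\emph{Step 2.} By Lemmas \ref{lem:entries} and \ref{lem:small-set}, there is a set
$U$ of at most $u$ vertices such that each face omits at least $c-2$ of them.
Enlarging $U$, we may assume that $|U| = u$. We apply Theorem \ref{thm:links}. Put
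$a' := |\cG| \le u^{c-2}$ and $N' := n-u$. Since $n = N + (c-2)q$, we have
\[
0 \le N - N' \le u \qquad \text{and} \qquad n \le 2N.
\]
By Lemma \ref{lem:codim-two}, each $G \in \cG$ determines a partition of a set with
$N'$ elements. Let $\cB$ be the multiset of the sizes of the blocks of all these
partitions. For $y \in \Z$, set
\[
D(y) := \sum_{b \in \cB} \mu_b(y) - a' \mu_{N'}(y) - h^*_{N'-1-y}.
\]
Theorem \ref{thm:links}, Lemma \ref{lem:codim-two}, and Step 1 give
\begin{equation}
  \label{eq:total-error}
\sum_{y \in \Z} |D(y)| \le 3u^{c-1} n + 2caN \le 4 u^{c-1} n.
\end{equation}

\smallskip
\emph{Step 3.} We turn this into a pointwise estimate. Equation
\eqref{eq:coefficients} reads
\begin{equation}
  \label{eq:shifted}
h^*_{N'-1-y} = \sum_l \mu_{b_l}(y+\gamma-\sigma_l) - \sum_k z_k \, \mu_N(y+\gamma-k),
\end{equation}
where $\gamma := u-c+2$. Each function $\mu_b$ increases by $0$ or $1$ at each step.
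Hence $D(y+1) \ge D(y) - \lambda$ for all $y$, where
$\lambda := 2u^{c-2} \ge a' + 3a$. Let $\eta := |D(y)|$ for some $y$. If $D(y) > 0$,
then $D(y+i) \ge \eta - i \lambda$ for all $i \ge 0$. If $D(y) < 0$, then
$-D(y-i) \ge \eta - i \lambda$ for all $i \ge 0$. In either case the left-hand side of
\eqref{eq:total-error} is at least $\eta^2/(2\lambda)$. It follows that
\[
|D(y)| \le 4 u^{c-1} \sqrt{n} \quad \text{for all } \; y \in \Z.
\]

The shifts $\gamma - \sigma_l$ and $\gamma - k$ in \eqref{eq:shifted} lie between $0$ and
$u$. Omitting them causes an error of at most $4au \le u^{c-1}$. Replacing
$a' \mu_{N'}$ by $a' \mu_N$ causes an error of at most $a' u \le u^{c-1}$. Setting
$\varepsilon := 6 u^{c-1} \sqrt{n}$, we conclude that, for all $y \in \Z$,
\begin{equation}
  \label{eq:pointwise}
\Bigl| \sum_{b \in \cB} \mu_b(y) - \sum_l \mu_{b_l}(y) - (a'-a) \mu_N(y) \Bigr|
\le \varepsilon .
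\end{equation}
Since $(8B\varepsilon)^2 \le 4608 B^3 u^{2c-2} L$, our choice of $L$ ensures that
$8 B \varepsilon < L$.

\smallskip
\emph{Step 4.} For an integer $b$ with $0 \le b \le N$, let $\bar{b}$ be a multiple of
$L$ that is nearest to $b$. Comparing slopes, one sees that
\[
|b - \bar{b}| = 2 \sum_{i=1}^{2B-1} (-1)^{i+1} \mu_b(iL/2) - \mu_b(N).
\]
The left-hand side vanishes if $b = N$ or if $b$ is one of the numbers $b_l$. Thus,
\eqref{eq:pointwise} provides
\begin{equation}
  \label{eq:rounding}
\sum_{b \in \cB} |b - \bar{b}| \le 4B\varepsilon .
\end{equation}
For $1 \le i \le B-1$, consider the function
\[
\tau_i(b) := \max \{ L - |b - iL|, 0\} = 2\mu_b(iL) - \mu_b((i-1)L) - \mu_b((i+1)L).
\]
It equals $L$ at $iL$, it vanishes at all other multiples of $L$, and
$|\tau_i(b) - \tau_i(\bar{b})| \le |b - \bar{b}|$. Hence \eqref{eq:pointwise} and
\eqref{eq:rounding} give
\[
L \cdot \bigl| \, \#\{ b \in \cB : \bar{b} = iL \} - \#\{ l : b_l = iL \} \, \bigr|
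\le 4 \varepsilon + 4B\varepsilon < L .
\]
This shows that the numbers $\bar{b}$ with $b \in \cB$ and $0 < \bar{b} < N$ are precisely
the numbers $b_l$, with the same multiplicities.

For each $G \in \cG$, the block sizes of its partition add up to $N'$. So their rounded
values add up to a multiple of $L$ that differs from $N$ by at most
$4B\varepsilon + u < L$, that is, they add up to $N$. Discard the partitions in which one
block is rounded to $N$. The remaining ones divide the numbers $b_l$ into groups, each
with sum $N$.

After division by $L$, each group has sum $B$ and consists of some of the numbers $s_l$
and some copies of $B/2$ and $B/4$. By \eqref{eq:congruence}, the number of the $s_l$ in
a group is divisible by three. Since $s_l > B/4$, a group that contains one of the $s_l$
consists of exactly three of them and nothing else. These groups solve the instance.
\end{proof}

Theorem \ref{thm:intro-hard} now follows. Indeed, for fixed $c$, the length and the
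entries of $h^*$ are bounded by a polynomial in $m$ and $B$, so $h^*$ can be written down
in unary in polynomial time. By Lemma \ref{lem:entries}, we have $h^*_1 = c$, and
$h^*_d = 2$ if $c \ge 4$. Each of the three classes in Theorem \ref{thm:intro-hard}
contains the complexes in Condition (b) and consists of 2-Buchsbaum complexes.

\section{Complexes with few vertices}
\label{sec:few}

We conclude by showing that the problem for 2-CM complexes with $h_1 = 3$ belongs to NP.
Such a complex has fewer than $(d+3)^3$ facets, but it has exponentially many faces. Thus,
we need a criterion that refers only to the facets.

Let $\Delta$ be a pure $(d-1)$-dimensional complex on a set $V$ with $d+3$ elements, where
$d \ge 1$. For $v \in V$, let $\Gamma_v$ be the graph on $V \setminus \{v\}$ in which two
elements $x$ and $y$ are adjacent if $V \setminus \{v,x,y\} \notin \Delta$.

\begin{proposition}
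  \label{prop:chordal}
The complex $\Delta$ is 2-CM over $K$ if and only if, for each $v \in V$, the deletion
$\Delta_{-v}$ is pure of dimension $d-1$ and the graph $\Gamma_v$ is chordal.
\end{proposition}

\begin{proof}
Assume that $\Delta_{-v}$ is pure of dimension $d-1$. Then the ideal of its Alexander dual
on $V \setminus \{v\}$ is the edge ideal of the complement of $\Gamma_v$. By Eagon and Reiner
\cite{ER}, $\Delta_{-v}$ is Cohen-Macaulay if and only if this ideal has a linear resolution.
By Fr\"oberg \cite{Fr}, the latter holds if and only if $\Gamma_v$ is chordal.

It remains to see that any $(d-1)$-dimensional complex $\Delta$ is Cohen-Macaulay if the
deletion of each of its vertices is Cohen-Macaulay of dimension $d-1$. This is clear if
$d = 1$. Let $d \ge 2$, and let $v$ be a vertex. Deleting a vertex $w$ from $\lk v$ gives the
link of $v$ in $\Delta_{-w}$, which is Cohen-Macaulay of dimension $d-2$. By induction,
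$\lk v$ is Cohen-Macaulay of dimension $d-2$. Now the exact sequence
\[
0 \to K[\st v](-1) \to K[\Delta] \to K[\Delta_{-v}] \to 0
\]
shows that $K[\Delta]$ has depth $d$.
\end{proof}

\begin{corollary}
  \label{cor:complete}
Over every field, it is NP-complete to decide whether a vector with $h_1 = 3$ is the
$h$-vector of a 2-CM complex.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:intro-hard}, we only have to show membership in NP. We use the list of
facets as a certificate. The conditions in Proposition \ref{prop:chordal} can be checked in
polynomial time. Assume that they hold, and order $V$. Let $T \subseteq V$ be a non-empty set
with least element $v$. Since $\Delta_{-v}$ is pure, $V \setminus T$ is a non-face if and only
if $T \setminus \{v\}$ is a clique of $\Gamma_v$. The cliques of each size in a chordal graph can
be counted in polynomial time by means of a perfect elimination ordering. Applying this to the
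subgraph of each $\Gamma_v$ that is induced on the elements greater than $v$, one obtains the
face vector of $\Delta$.
\end{proof}

\begin{remark}
(i) By Proposition \ref{prop:chordal}, the 2-CM property does not depend on the field if there
are at most $d+3$ vertices. Hence, for such complexes, the inequalities that were established in
characteristic two in \cite{APP} and \cite{LS} are true over every field. We do not address these
inequalities for complexes with more vertices.

(ii) The complexes in our reduction have unbounded dimension. Thus, Theorem
\ref{thm:intro-hard} rules out an efficient characterization that is uniform in $d$, as the
$g$-theorem is, unless $\mathrm{P} = \mathrm{NP}$. It does not decide the complexity of the
problem in any fixed dimension.

(iii) We do not know whether the problem is NP-hard if $h_1 = 3$ and $h_d$ is bounded. The
vectors in Notation \ref{not:vector} have $h^*_d = 3m-1$ if $c = 3$.
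\end{remark}

\end{document}
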